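\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{problem}{Problem}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\size}[1]{\left\Vert#1\right\Vert}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\fee}{\operatorname{fee}}

\begin{document}
\title{Shannon's theorem for average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shannon proved that a multigraph with no $k$-edge-coloring has a vertex of
degree at least $\frac23(k+1)$. We show that in a $k$-critical multigraph even
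the \emph{average} degree is at least $\frac23(k+1)$. (A multigraph with maximum
degree at most $k$ is \emph{$k$-critical} if it has no $k$-edge-coloring, but all
of its proper subgraphs do.) This is sharp for every $k\ge2$. It proves a
conjecture of Chen, Ma, Su, and Wang, the multigraph counterpart of Vizing's
average degree conjecture. The best previous general bound was
$(\frac12+o(1))k$. It follows that every multigraph satisfies
$\chi'\le\max\{\Delta,\floor{\frac32\mad}\}$, where $\mad$ is the maximum average
degree.

The proof has two parts: (i) an adjacency lemma that extends the fan inequality
out to distance three from a vertex of small degree and (ii) a discharging
argument in which the edges hold the charge. Neither part uses a computer.
\end{abstract}

\section{Introduction}
Imagine that $G$ is a multigraph with maximum degree at most $k$, and that its
edges cannot be colored with $k$ colors. What is to blame?
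Shannon~\cite{Shannon} proved that some vertex has degree at least
$\frac23(k+1)$. But one vertex of large degree is a poor explanation, since
stars are easy to color. The standard examples suggest a better one. They have
$k+1$ edges on three vertices, so their \emph{average} degree is $\frac23(k+1)$.
We prove that every minimal uncolorable subgraph of $G$ is at least this dense
(Theorem~\ref{main}). Hence every multigraph satisfies
\[\chi'(G)\le\max\left\{\Delta(G),\floor{\tfrac32\mad(G)}\right\}.\]

Bounds of this kind come from showing that vertices of small degree cannot
crowd together. Cranston and Rabern~\cite{CR} built a general framework for such
recoloring arguments. It handles multistars completely, and they conjectured
extensions to other trees. One of their aims was to explain the reducible
configurations behind Woodall's bound~\cite{Woodall} on the average degree of
critical simple graphs. Parallel edges make the problem harder, since a vertex
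can have large degree and only two neighbors.

Our configurations consist of a vertex $x$ of degree at most $k/2$, all of its
edges, and many short paths leading away from its neighbors. We color the whole
multigraph, but allow one color to be repeated at $x$. Each path lets us pass
the repetition to another edge at $x$, much as in a Vizing fan. If there are too
many paths, then we can get rid of the repetition. We prove this in
Section~\ref{sec:recolor}. In Section~\ref{sec:average} we use it to set aside
nearby edges for each such $x$, with no edge set aside twice, and then we count.

Multigraphs are finite and have no loops. We write $\card{G}$ and $\size{G}$ for
the numbers of vertices and edges, $\mu(x,y)$ for the number of edges joining
$x$ and $y$, and $\mu(x,Y)$ for $\sum_{y\in Y}\mu(x,y)$. The largest average
degree of a subgraph of $G$ is $\mad(G)$. A \emph{coloring} is a proper
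edge-coloring with colors from $\{1,\ldots,k\}$. A vertex \emph{misses} the
colors that are on none of its edges, and a vertex set is \emph{elementary} if
no two of its vertices miss a common color. An \emph{$(a,b)$-chain} is a
component of the subgraph formed by the edges colored $a$ or $b$. To \emph{swap}
it is to exchange its two colors. If $v$ misses exactly one of $a$ and $b$, then
an $(a,b)$-chain ends at $v$, and swapping it is the \emph{$(a,b)$-swap at $v$}.

\section{Recoloring near a vertex of small degree}\label{sec:recolor}
A multigraph $G$ is \emph{$k$-critical} if $\Delta(G)\le k$ and $G$ has no
coloring, but every proper subgraph of $G$ has one. This forces $k\ge 2$.
Throughout this section $G$ is $k$-critical. For each vertex $v$, let
\[t(v)=k+1-d_G(v)\qquad\text{and}\qquad\sigma(v)=t(v)-d_G(v)=2t(v)-(k+1).\]
A vertex $v$ of $G$ is \emph{low} if $\sigma(v)>0$, that is, if $d_G(v)\le k/2$.
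Otherwise it is \emph{high}.

\subsection{Fan edges}
We need three standard facts about multigraphs. Part (a) below is a case of
Vizing's fan lemma, (b) is due to Kostochka and Stiebitz, and (c) comes from the
work of Kierstead~\cite{Kierstead}. All are proved
in~\cite[Chapters~2 and~3]{SSTF}. They are often stated with $k=\Delta(F)$, which
we can arrange by adding a disjoint copy of $K_{1,k}$.

\begin{lem}\label{standard}
Let $F$ be a multigraph with $\Delta(F)\le k$ that has no coloring. Let $e$ be an
edge with ends $x$ and $y$, and suppose we are given a coloring of $F-e$ in which
some edge $yz$ has a color missed by $x$.
\begin{enumerate}
\item[(a)] The set $\{x,y,z\}$ is elementary.
\end{enumerate}
Suppose also that some edge $zu$, with $u\notin\{x,y\}$, has a color missed by
$x$ or $y$.
\begin{enumerate}
\item[(b)] At most one color missed by $u$ is missed by $x$ or $y$.
\item[(c)] If $d_F(z)<k$, then $\{x,y,z,u\}$ is elementary.
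\end{enumerate}
\end{lem}

\begin{defn}
Let $x$ and $y$ be adjacent in $G$. An edge $f$ of $G$ at $y$ is a \emph{fan edge
for $(x,y)$} if, for some edge $e$ joining $x$ and $y$, some coloring of $G-e$
gives $f$ a color missed by $x$.
\end{defn}

\begin{cor}\label{fan}
If $x$ and $y$ are adjacent in $G$, then $t(x)+t(y)\le k$ and there are at least
$t(x)$ fan edges for $(x,y)$. Each such edge $yz$ satisfies the following.
\begin{enumerate}
\item[(a)] $t(x)+t(y)+t(z)\le k+1$.
\item[(b)] If $t(z)\ge2$, then at least $t(x)$ edges $zu$ have
$t(x)+t(z)+t(u)\le k+1$.
\item[(c)] At least $t(x)$ edges $zu$ have $t(x)+t(u)\le k+1$.
\end{enumerate}
\end{cor}
\begin{proof}
Color $G-e$, where $e$ joins $x$ and $y$. Now $x$ misses $t(x)$ colors, $y$ misses
$t(y)$ colors, and each other vertex $v$ misses $t(v)-1$ colors. No color is
missed by both $x$ and $y$, which gives the first sentence. Next take a coloring
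showing that $yz$ is a fan edge. Lemma~\ref{standard}(a) gives (a), and shows that
$t(x)$ edges $zu$ have colors missed by $x$. When $u=y$, the inequalities in (b)
and (c) follow from (a). Otherwise they follow from Lemma~\ref{standard}(c) and
Lemma~\ref{standard}(b), respectively, since $t(y)\ge1$.
\end{proof}

In particular, if $x$ is low, then every neighbor $y$ of $x$ is high, and so are
both ends of every fan edge for $(x,y)$.

\subsection{States}
For the rest of Section~\ref{sec:recolor}, fix a low vertex $x$. Let $d=d_G(x)$
and
\[m=\floor{\sigma(x)/2}=\lceil k/2\rceil-d.\]
As is common, we record missing colors on pendant edges. Form $G^+$ from $G$ by
attaching $t(v)-1$ \emph{pendant edges} to each high vertex $v$, raising its
degree to $k$. A \emph{terminal} is either one of the new leaves or a low vertex
other than $x$. So every terminal has degree at most $k/2$. An edge joining a
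high vertex $v$ to a terminal is a \emph{port at $v$}.

Form $H$ from $G^+$ by splitting $x$ into $d$ leaves. The edges that were at $x$
are the \emph{spokes}. Since $G$ has no coloring, every coloring of $H$ repeats
a color on the spokes. Note that a spoke can lie on a chain only as an end edge.

\begin{defn}
A \emph{state} is a coloring of $H$ with exactly $d-1$ colors on the spokes. The
two spokes with the same color are the \emph{twins}, and their high ends are the
\emph{roots}. A color is \emph{single} if it is on exactly one spoke and
\emph{free} if it is on no spoke.
\end{defn}

A state has two distinct roots, $d-2$ single colors, and $t(x)$ free colors. The
\emph{non-single} colors are the free colors and the color of the twins. Each
spoke $e$ is a twin in some state. To see this, color $G-e$, give $e$ a color
missed by its high end, and then color the pendant edges.

\begin{obs}\label{count}
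In every state, each terminal misses at least $m+2$ non-single colors. It misses
at least $m+3$ if one of its edges has a single color. Also, if a single color
exists, then there are at least $m+4$ free colors.
\end{obs}
\begin{proof}
A terminal misses at least $\lceil k/2\rceil=m+d$ colors, and only $d-2$ colors
are single. If a single color exists, then $d\ge3$, so
$t(x)=d+\sigma(x)\ge3+(m+1)$.
\end{proof}

\begin{obs}\label{harmless}
If the twins have color $b$ and $a$ is free, then an $(a,b)$-swap at a terminal
changes no spoke and no edge at a root.
\end{obs}
\begin{proof}
The twins lie on the same $(a,b)$-chain, since otherwise one swap would give the
spokes distinct colors. This chain contains both roots, and neither of its ends
is a terminal.
\end{proof}

We call the swaps in Observation~\ref{harmless} \emph{harmless}. With at most one
harmless swap, a terminal that misses a free color $a$ can be made to miss $b$,
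and a terminal that misses $b$ can be made to miss $a$.

\subsection{Routes and relays}
In a Vizing fan, a color missed by a neighbor of $x$ points to the next edge of
the fan. We let the color of any nearby port play this role.

\begin{defn}
Fix a state and a neighbor $y$ of $x$. A \emph{short route} starting at $y$ is a
port at $y$. A \emph{long route} starting at $y$ consists of an edge $yz$ with a
free color, where $z$ is high, together with a port at $z$. The edge $yz$ is its
\emph{link}. The \emph{label} of a route is the color of its port.
\end{defn}

\begin{obs}\label{root}
Every route starting at a root has a single label.
\end{obs}
\begin{proof}
Let $g$ be the twin at a root $y$. The state gives a coloring of $G^+-g$ in which
the colors missed by $x$ or $y$ are exactly the non-single colors. Each terminal
misses at least two of them. So a short route at $y$ with a non-single label
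(which must be free) contradicts Lemma~\ref{standard}(a), and a long one
contradicts Lemma~\ref{standard}(b).
\end{proof}

The next lemma passes the repeated color along a route, while leaving most color
classes alone.

\begin{lem}\label{move}
Fix a state and a route $\rho$ starting at a root $y$. Let $c$ be the label of
$\rho$, and let $g_c$ be the spoke colored $c$. Let $P$ be a set of at most $m+2$
free colors, none of them on the link of $\rho$ (if it has one). Then there is a
state in which $g_c$ is a twin, and in which each color of $P$ and each single
color other than $c$ is on exactly the same edges as before.
\end{lem}
\begin{proof}
Let $g$ be the twin at $y$, let $g'$ be the other twin, and let $b$ be their color.
We only alter $b$, $c$, and free colors outside $P$. Let $h$ be the port of $\rho$
and $w$ its terminal. By Observation~\ref{count}, $w$ misses a non-single color
outside $P$. After a harmless swap, we may assume that $w$ misses $b$. If $\rho$
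is short, then we exchange the colors of $g$ and $h$, which makes $g$ and $g_c$
twins.

So suppose $\rho$ has a link $f$, with color $a$. After another harmless swap, we
may assume instead that $w$ misses $a$. Swap the $(b,c)$-chain containing $g$. If
this chain avoids $g'$, then $g$ and $g'$ now have colors $c$ and $b$, so $g_c$ is
the twin of one of them. Otherwise $g$, $g'$, and $g_c$ all have color $c$, no
spoke has color $b$, and $h$ has color $b$ or $c$.

If $h$ has color $c$, then $g,f,h$ form an entire $(a,c)$-chain. Swapping it makes
$g'$ and $g_c$ twins. So suppose $h$ has color $b$. By Observation~\ref{count},
some color $a'\notin P\cup\{a\}$ was free in the original state. One of $g$, $g'$,
and $g_c$ is the only spoke on its $(a',c)$-chain. Swapping that chain gives a
state in which the other two are twins. If these were $g$ and $g'$, then $\rho$
would start at a root and have the free label $b$, contrary to
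Observation~\ref{root}. Hence $g_c$ is a twin.
\end{proof}

\begin{defn}
In a given state, a \emph{relay} is a sequence of routes $\rho_0,\ldots,\rho_\ell$,
starting at distinct vertices $y_0,\ldots,y_\ell$, such that
\begin{enumerate}
\item[(1)] $y_0$ is a root;
\item[(2)] for each $i<\ell$, the label of $\rho_i$ is single and is on a spoke at
$y_{i+1}$; and
\item[(3)] the links have distinct colors, and at most $m$ of
$\rho_1,\ldots,\rho_\ell$ are long.
\end{enumerate}
\end{defn}

To \emph{advance} a relay, we apply Lemma~\ref{move} to $\rho_0$, putting the
colors of all later links in $P$. This leaves room in $P$ to \emph{protect} two
more free colors, provided that neither is on the link of $\rho_0$. The labels in
(2) are distinct, since the $y_i$ are. So if $\ell\ge1$, then
$\rho_1,\ldots,\rho_\ell$ is a relay in the new state.

\begin{lem}\label{relay}
In every state, the last route of every relay has a single label.
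\end{lem}
\begin{proof}
Choose a state and a relay $\rho_0,\ldots,\rho_\ell$ violating the lemma, with
$\ell$ minimum. By Observation~\ref{root}, $\ell\ge1$. Let $h$ be the port of
$\rho_\ell$ and $w$ its terminal. Let $b$ be the color of the twins, and let $a$ be
the color of the link of $\rho_0$, if there is one. If $h$ has a free color other
than $a$, then we advance, protecting that color, and contradict the minimality
of $\ell$. So it suffices to give $h$ such a color.

Let $P$ be the set of link colors of $\rho_1,\ldots,\rho_\ell$. Harmless swaps
that use no color of $P$ preserve the relay. Since $\card{P}\le m$, the terminal
$w$ misses two non-single colors outside $P$. If $h$ has color $b$, then $w$ misses
a free color $\alpha\notin P\cup\{a\}$, and we make the $(\alpha,b)$-swap at $w$. If
$h$ has color $a$, then after a harmless swap we may assume that $w$ misses both
$b$ and a free color $\alpha\notin P\cup\{a\}$. Now we make the $(a,b)$-swap at $w$,
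followed by the $(\alpha,b)$-swap at $w$. In each case $h$ ends with color $\alpha$.
\end{proof}

\subsection{An adjacency lemma}
A \emph{system} is a set of routes whose ports are distinct and whose links have
distinct colors. We now show that a system cannot be too large. When the system
consists of the pendant edges at the neighbors of $x$, part (a) below is the
usual fan inequality at $x$, which also follows from the fixability of
multistars~\cite{CR,Rabern}. Woodall's adjacency lemma~\cite{Woodall}, extended to
multigraphs in~\cite{CMSW}, is an earlier result that looks past the neighbors of
$x$. It compares them two at a time.

\begin{thm}\label{adjacency}
Fix a state $\varphi$ and a system in which at most $m$ vertices other than the
roots start long routes. There is a set $Y$ of neighbors of $x$ such that
\begin{enumerate}
\item[(a)] at most $\mu(x,Y)-2$ routes of the system start in $Y$; and
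\item[(b)] if an edge $f$ at a vertex $y\in Y$ has a free color, and this color is
on the link of no route of the system starting at another vertex, then $f$ is a
fan edge for $(x,y)$.
\end{enumerate}
\end{thm}
\begin{proof}
We let $Y$ be the set of vertices that relays can reach, and show that the routes
starting in $Y$ have distinct labels. All routes in this proof belong to the
system.

Grow $Y$ by breadth-first search from the two roots. When a route starting in $Y$
has a single label, we add the high end of the spoke with that color. For
$y\in Y$, the \emph{approach} to $y$ is the sequence of routes by which the search
reached $y$. The \emph{depth} of a route $\rho$ starting at $y$ is the length of
this approach. The approach followed by $\rho$ is a relay, which we call
$R(\rho)$. So by Lemma~\ref{relay}, every route starting in $Y$ has a single label.

For (b), advance along the approach to $y$, protecting the color of $f$. We reach
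a state with a twin $g$ at $y$ in which $f$ still has a free color. Restrict this
state to $G-g$. If $f$ were pendant, then $x$ and $y$ would miss a common color. So
$f$ is an edge of $G$, and hence a fan edge for $(x,y)$.

Exactly $\mu(x,Y)-2$ single colors are on spokes ending in $Y$, and they include
the labels of all routes starting in $Y$. So if (a) fails, then two of these
routes have the same label $c$. Among the routes starting in $Y$ with label $c$,
choose $\rho$ of minimum depth, and then $\rho^*\ne\rho$ of minimum depth. No route
of $R(\rho)$ or $R(\rho^*)$, other than $\rho$ and $\rho^*$, has label $c$. Let $h$ and
$h^*$ be the ports of $\rho$ and $\rho^*$, and let $w$ and $w^*$ be their terminals.
We will give $h^*$ a free color while keeping $R(\rho^*)$ a relay, which
contradicts Lemma~\ref{relay}.

\smallskip\noindent\emph{Choosing colors.}
Let $C$ be the set of link colors in $R(\rho)$ and $R(\rho^*)$. If the two relays
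begin at different roots, then they have no starting vertex in common.
Otherwise, only their last common starting vertex can start two different
routes. Either way, $\card{C}\le m+2$. By Observation~\ref{count}, each of $w$ and
$w^*$ misses a non-single color outside $C$. So after a harmless swap we may assume
that $w$ misses a free color $\alpha'\notin C$. Likewise, we may assume that $w^*$
misses a free color $\alpha\notin C$; if this needs a swap, then we use a free
color outside $C\cup\{\alpha'\}$. These swaps preserve both relays, and we still
call the state $\varphi$. If $w$ misses $\alpha$, then we redefine $\alpha'$ to be
$\alpha$.

Let $y$ be the start of $\rho$. Advance $R(\rho)$ until only $\rho$ remains,
protecting $\alpha$ and $\alpha'$. In the resulting state, the classes of $\alpha$,
$\alpha'$, and $c$ are the same as in $\varphi$, and there is a twin $g$ at $y$. Let
$g'$ be the other twin and $b$ their color. The terminal $w$ misses at least three
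non-single colors, and only one of them is in $\{\alpha,\alpha'\}$. So by harmless
swaps that use neither $\alpha$ nor $\alpha'$, we can make $w$ miss $b$ and also, if
$\rho$ has a link $f$, the color $a$ of $f$. Now uncolor $h$. Its high end $v$ misses
only $c$.

\smallskip\noindent\emph{A forced chain.}
We show the following.
\begin{quote}
$(*)$ For each $\gamma\in\{\alpha,\alpha'\}$, the $(\gamma,c)$-chain ending at $v$
contains the spoke colored $c$. This stays true after we swap an
$(\alpha,c)$-chain that avoids $v$ and the spokes.
\end{quote}
Suppose not, and make the $(\gamma,c)$-swap at $v$. It changes no spoke, and now
$v$ misses $\gamma$. We find a coloring of $H$ with distinct colors on the spokes,
which is impossible. If $\rho$ is short, then $v=y$, so we recolor $g$ with $\gamma$
and color $h$ with $b$. If $\rho$ is long, then we uncolor $f$ and give color $a$ to
both $g$ and $h$. Now the spokes have distinct colors, $y$ misses only $b$, and $v$
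misses only $\gamma$. The only spoke colored $b$ or $\gamma$ is $g'$. If the
$(b,\gamma)$-chains ending at $y$ and $v$ are different, then we swap one that
avoids $g'$ and color $f$. If they are the same, then we swap this chain, which
avoids $w$ and the spokes. We then give $g$, $f$, and $h$ the colors $\gamma$, $a$, and
$b$. This proves $(*)$.

\smallskip\noindent\emph{Recoloring $h^*$.}
By $(*)$, an $(\alpha,c)$-chain that ends at a terminal avoids $v$ and the spokes.
Make the $(\alpha,c)$-swap at $w^*$, which gives $h^*$ color $\alpha$. If $w$ no longer
misses $c$, then this chain ended at $w$, so $\alpha'\ne\alpha$ and $w$ still misses
$\alpha'$. In that case we also make the $(\alpha',c)$-swap at $w$. It leaves $h^*$
alone, and by $(*)$ it avoids $v$ and the spokes. Now $v$ and $w$ both miss $c$, so
we color $h$ with $c$ again.

The net effect of the last paragraph is to properly recolor the edges with colors
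in $\{\alpha,\alpha',c\}$, using only those colors. These color classes were the
same in $\varphi$, so we can apply the same recoloring to $\varphi$. It changes no
spoke, and no link or port of $R(\rho^*)$ except $h^*$. So we get a state in which
$R(\rho^*)$ is a relay whose last label is free, a contradiction.
\end{proof}

\section{The average degree of critical multigraphs}\label{sec:average}

\subsection{The conjecture of Chen, Ma, Su, and Wang}
Vizing~\cite{Vizing} conjectured that a $\Delta$-critical simple graph $G$ has
average degree at least $\Delta-1+3/\card{G}$. For simple graphs,
Woodall~\cite{Woodall} proved the lower bound $\frac23(\Delta+1)$, and Cao and
Chen~\cite{CaoChen} proved $(1-o(1))\Delta$. For multigraphs we cannot hope to beat
Woodall's number. Any three pairwise adjacent vertices spanning $k+1$ edges form a
$k$-critical multigraph, and its maximum degree is $k$ when some pair is joined by
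just one edge.

Chen, Ma, Su, and Wang~\cite{CMSW} conjectured that these triangles are the worst
case: every $\Delta$-critical multigraph has average degree at least
$\frac23(\Delta+1)$. They proved this for $\Delta\le8$. For larger $\Delta$ they
proved the bound $\frac12(\sqrt{17}-3)(\Delta+1)$ when $\Delta\le112$, and
$\frac12(\Delta+\sqrt{2\Delta-1})$ otherwise. Chen, Folz, and Shan~\cite{CFS}
confirmed the conjecture for large multigraphs in a range where $\Delta$ is at
least linear in $\card{G}$. We prove it in full.

\begin{thm}\label{main}
Every $k$-critical multigraph has average degree at least $\frac23(k+1)$. This is
best possible for every $k\ge2$.
\end{thm}

\begin{cor}
Every multigraph $G$ satisfies
$\chi'(G)\le\max\left\{\Delta(G),\floor{\frac32\mad(G)}\right\}$.
\end{cor}
\begin{proof}
If $\chi'(G)=k+1>\Delta(G)$, then $G$ has a $k$-critical subgraph. So
$\mad(G)\ge\frac23\chi'(G)$ by Theorem~\ref{main}.
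\end{proof}

From now on $G$ is $k$-critical. Since $\sum_vt(v)=(k+1)\card{G}-2\size{G}$,
Theorem~\ref{main} says exactly that
\begin{equation}\label{goal}
\sum_{v\in V(G)}t(v)\le\size{G}.
\end{equation}
So we give each edge charge $1$ and try to deliver charge $t(v)$ to each vertex
$v$. The difficulty is that a low vertex $x$ still lacks $\sigma(x)$ after taking
all of the charge on its own edges. We first decide where this extra charge will
come from.

\subsection{Owners and partners}
For a low vertex $x$ and a neighbor $y$, let $p_x(y)$ be the number of ports at $y$,
as defined for $x$. So $p_x(y)$ is $t(y)-1$ plus the number of edges from $y$ to low
vertices other than $x$.

\begin{defn}
A low vertex $x$ \emph{owns} its neighbor $y$ if $\mu(x,y)>p_x(y)$. In this case the
\emph{excess} of $y$ is $\mu(x,y)-p_x(y)$, and $\fee(y)=\min\{2,\sigma(x)/2\}$. A
vertex with no owner has fee $0$. We write $r(x)$ for the number of vertices that
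$x$ owns, and we let $t^+(v)=t(v)+\fee(v)$.
\end{defn}

A vertex has at most one owner, since most of its edges to low vertices go to that
owner. Also $r(x)\ge1$ for every low vertex $x$. Otherwise we could take $\mu(x,y)$
short routes at each neighbor $y$, contradicting Theorem~\ref{adjacency}(a).

A low vertex $x$ is \emph{needy} if the fees of the vertices it owns sum to less
than $\sigma(x)$. For needy $x$, either $r(x)=1$, or else each of these fees is $2$
and $2r(x)<\sigma(x)$. In both cases
\begin{equation}\label{few}
r(x)-1\le\floor{\sigma(x)/2}.
\end{equation}
For each needy $x$, fix a state $\varphi_x$ in which some root is owned by $x$.

We want each needy vertex to take most of the edges with free colors at one vertex
that it owns. Two needy vertices may want the same edge, but then that edge is the
link of a long route for both. Theorem~\ref{adjacency} limits how often this can
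happen.

Call an edge $yz$ of $G$ \emph{contested} if $y$ and $z$ are owned by distinct needy
vertices $x$ and $w$, and the edge has a free color in both $\varphi_x$ and
$\varphi_w$. Fix a maximal set $M$ of contested edges such that
\begin{enumerate}
\item[(M1)] the number of edges of $M$ at each owned vertex is at most its excess;
and
\item[(M2)] for each needy $x$, the edges of $M$ at vertices owned by $x$ have
distinct colors in $\varphi_x$.
\end{enumerate}

For each needy $x$, we build a system in the state $\varphi_x$. At any point in the
construction, a neighbor $y$ of $x$ is \emph{unfilled} if fewer than $\mu(x,y)$
routes start at $y$. A high vertex $z$ is \emph{rich} if the total number of routes
plus the number of unused ports at $z$ is at least $d_G(x)-1$.
\begin{enumerate}
\item[(S1)] At each neighbor $y$ of $x$, take $\min\{\mu(x,y),p_x(y)\}$ short routes.
\item[(S2)] For each edge $yz\in M$ with $y$ owned by $x$, add a long route starting
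at $y$ with this link. Its port is an unused edge from $z$ to the owner of $z$.
\item[(S3)] As long as possible, choose an edge from an unfilled vertex $y$ to a rich
vertex $z$ whose color is free and is on no link. Add a long route starting at $y$,
with this link and an unused port at $z$.
\end{enumerate}

We check that the required ports exist. Suppose $w$ owns $z$ in (S2). Step (S1) used
at most $\mu(x,z)$ edges joining $z$ and $w$. Since $p_w(z)\ge\mu(x,z)$, the number
left is at least the excess of $z$, which is enough by (M1). Also by (M1), no vertex
$y$ ever starts more than $\mu(x,y)$ routes. After (S1), only vertices owned by $x$
are unfilled, so only they start long routes. Thus, by \eqref{few},
Theorem~\ref{adjacency} applies throughout. In particular, there are never more
than $d_G(x)-2$ routes, so each rich vertex has an unused port.

Apply Theorem~\ref{adjacency} to the final system. By part (a), some $y\in Y$ is
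unfilled. Choose one and call it the \emph{partner} of $x$. Note that $x$ owns $y$,
and that every port at $y$ was taken as a short route. Now $x$ \emph{claims} two
kinds of edges at $y$:
\begin{enumerate}
\item[(1)] the \emph{main} edges, whose colors are free and are on no link of the
system; and
\item[(2)] the links $yz$ of routes starting at $y$ such that $z$ is not the partner of
any vertex.
\end{enumerate}
By Theorem~\ref{adjacency}(b), all of these are fan edges for $(x,y)$. Let
$\lambda(x)$ be the number of long routes in the final system. Every color appears
at $y$ in $\varphi_x$, so $x$ has exactly $t(x)-\lambda(x)$ main edges.

\begin{lem}\label{once}
No edge is claimed twice.
\end{lem}
\begin{proof}
Suppose $x$ and $w$ both claim $f$. The ends of $f$ are their partners, so $f$ is a
main edge for both. Hence $f$ is contested and is not in $M$. Adding $f$ to $M$
preserves (M1), since both partners are unfilled. It preserves (M2) by the
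definition of main edges. This contradicts the maximality of $M$.
\end{proof}

\begin{lem}\label{budget}
Let $x$ be needy with partner $y$, and let $yz$ be a main edge of $x$. If $j$ routes
of the final system start at $y$ and have a link to $z$, then
\[\lambda(x)+t(y)+t^+(z)\le d_G(x)+j+2(r(x)-1).\]
\end{lem}
\begin{proof}
The vertex $z$ is high, and it is not rich, since (S3) has stopped. Adding a route
cannot make a rich vertex stop being rich. So $z$ was never rich, and (S3) used no
port at $z$.

The routes and the unused ports at $z$ number at most $d_G(x)-2$ in all. Among them
are the $\lambda(x)$ long routes and the $t(y)-1$ pendant edges at $y$. So are the
$t(z)-1$ pendant edges at $z$, since each is unused or is a short route. Let $q$ be
the number of remaining short routes and remaining unused ports at $z$. Then
\[\lambda(x)+t(y)+t(z)+q\le d_G(x),\]
and it suffices to show that $\fee(z)\le q+j+2(r(x)-1)$.

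Fees are at most $2$, so we may assume that $r(x)=1$ and that $z$ has an owner $w$.
Now $w\ne x$, and every long route starts at $y$. So each edge joining $z$ and $w$ is
counted by $q$ or is the port of a route counted by $j$. We are done unless
$\mu(w,z)=1$. In that case $p_w(z)=0$, so $z$ is not adjacent to $x$. Some root is
different from $y$, and hence is not owned by $x$. It starts a short route, which is
also counted by $q$. Thus $q+j\ge2$.
\end{proof}

\subsection{Discharging}
Let $\omega(v)=\max\{0,-\sigma(v)\}$. So $\omega(v)=0$ when $v$ is low, and
$\omega(v)=k+1-2t(v)$ when $v$ is high. By Corollary~\ref{fan}, every edge $uv$ has
$\omega(u)+\omega(v)>0$. Our first rule is chosen with the extremal triangles in
mind. In such a triangle with no low vertex, it gives each vertex $v$ exactly $t(v)$.

\begin{proof}[Proof of Theorem~\ref{main}]
We have already seen that the bound is attained, so we prove \eqref{goal}. Each edge
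of $G$ starts with charge $1$ and each vertex with charge $0$. We use four rules,
which are well defined by Lemma~\ref{once}.
\begin{enumerate}
\item[(R1)] An unclaimed edge $uv$ gives $\frac{\omega(u)}{\omega(u)+\omega(v)}$ to $v$
and $\frac{\omega(v)}{\omega(u)+\omega(v)}$ to $u$.
\item[(R2)] Suppose $x$ claims $yz$, where $y$ is the partner of $x$. If $z$ is a
partner, then the edge gives all of its charge to $y$. Otherwise it gives
$t^+(z)/t(x)$ to $z$ and the rest to $y$.
\item[(R3)] Each owned vertex that is not a partner gives its fee to its owner.
\item[(R4)] The partner of a needy vertex $x$ gives $\sigma(x)-2(r(x)-1)$ to $x$.
\end{enumerate}
In (R2), Corollary~\ref{fan}(a) gives $t(z)\le d_G(x)-1$, so
$t^+(z)\le d_G(x)+1\le t(x)$. Thus no edge gives a negative amount. We show that each
vertex $v$ ends with charge at least $t(v)$.

\begin{clm}
Each low vertex $x$ ends with at least $t(x)$.
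\end{clm}
The edges at $x$ are unclaimed, so $x$ gets $d_G(x)$ by (R1). If $x$ is not needy,
then it gets at least $\sigma(x)$ by (R3). If $x$ is needy, then it gets $2(r(x)-1)$ by
(R3) and the rest of $\sigma(x)$ by (R4).

\begin{clm}
Each partner $y$ ends with at least $t(y)$.
\end{clm}
Let $y$ be the partner of $x$. Suppose first that every main edge of $x$ joins $y$ to
a partner. Then $y$ gets at least $t(x)-\lambda(x)$. Counting routes gives
$\lambda(x)+t(y)-1\le d_G(x)-2$, so $y$ gets more than $\sigma(x)+t(y)$, which is enough.

Otherwise, among the main edges $yz$ with $z$ not a partner, choose one that maximizes
$t^+(z)$. Define $j$ as in Lemma~\ref{budget}. The main edges and the $j$ links to $z$ are
all claimed by $x$, and each gives $y$ at least $1-t^+(z)/t(x)$. There are
$t(x)-\lambda(x)+j\le t(x)$ of these edges. So by Lemma~\ref{budget}, $y$ gets at least
\[t(x)-\lambda(x)+j-t^+(z)\ge t(y)+\sigma(x)-2(r(x)-1).\]
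After (R4) it still has at least $t(y)$.

\bigskip
It remains to consider a high vertex $z$ that is not a partner. We must show that $z$
gets at least $t^+(z)$ from its edges. If $u$ is high, then
$\omega(u)+\omega(z)=2(k+1-t(u)-t(z))$. So for every unclaimed edge $zu$ with $u$ high,
and every $\tau>0$,
\begin{equation}\label{share}
\text{if $\tau+t(z)+t(u)\le k+1$, then $zu$ gives $z$ at least
$1-\frac{\omega(z)}{2\tau}$.}
\end{equation}

\begin{clm}
If $z$ has no low neighbor and is on no claimed edge, then $z$ gets at least $t^+(z)$.
\end{clm}
Here $t^+(z)=t(z)$. Let $v$ be a neighbor of $z$ with $t(v)$ maximum. By
Corollary~\ref{fan}, we can choose $t(v)$ fan edges for $(v,z)$, and \eqref{share}
applies to them with $\tau=t(v)$. The number of other edges at $z$ is
$d_G(z)-t(v)=k+1-t(z)-t(v)$, which is positive. By our choice of $v$, \eqref{share}
applies to them with $\tau=d_G(z)-t(v)$. In total, $z$ gets at least
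\[\left(t(v)-\frac{\omega(z)}2\right)+\left(d_G(z)-t(v)-\frac{\omega(z)}2\right)
=d_G(z)-\omega(z)=t(z).\]

\begin{clm}
If $z$ has a low neighbor or is on a claimed edge, then $z$ gets at least $t^+(z)$.
\end{clm}
Among the low vertices that are adjacent to $z$ or claim an edge at $z$, choose $x$ with
$t(x)$ maximum. Break ties in favor of neighbors of $z$. Write $\tau=t(x)$ and
$\sigma=\sigma(x)=2\tau-(k+1)$. By our choice of $x$, each claimed edge at $z$ gives $z$ at
least $t^+(z)/\tau$, and $\fee(z)\le\sigma/2$.

Consider an unclaimed edge $zu$ with $\tau+t(z)+t(u)\le k+1$. Since $x$ is low, $u$ is
high. By \eqref{share}, this edge gives $z$ at least
\[1-\frac{k+1-2t(z)}{2\tau}=\frac{t(z)+\sigma/2}{\tau}\ge\frac{t^+(z)}{\tau}.\]
So we are done if at least $\tau$ edges $zu$ satisfy $\tau+t(z)+t(u)\le k+1$. When $x$ is
adjacent to $z$, the fan edges for $(x,z)$ do so. When $x$ claims an edge at $z$ and
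$t(z)\ge2$, we use Corollary~\ref{fan}(b).

So we may assume that $x$ claims an edge at $z$, that $x$ is not adjacent to $z$, and that
$t(z)=1$. Now $\omega(z)=k-1$. By Corollary~\ref{fan}(c), at least $\tau$ edges $zu$ have
$t(u)\le k+1-\tau$, and hence $\omega(u)\ge\sigma$. Each of these that is unclaimed gives
$z$ at least
\[\frac{\sigma}{\sigma+k-1}\ge\frac{\sigma}{2\tau}.\]
So we are done if $t^+(z)\le\sigma/2$. By our choice of $x$, every low neighbor $w$ of $z$
has $t(w)<\tau$, so $\sigma(w)\le\sigma-2$. Thus, when $\sigma\ge2$, we do have
$t^+(z)=1+\fee(z)\le\sigma/2$.

Finally, suppose $\sigma=1$. Then $k$ is even and $z$ has no low neighbor, so $t^+(z)=1$.
For each neighbor $u$ of $z$, the number $\omega(u)$ is odd and so at least $1$. Hence each
unclaimed edge at $z$ gives it at least $1/k$. Each claimed edge gives it at least
$1/\tau\ge1/k$. Since $z$ has degree $k$, it gets at least $1$. This proves the claim, and
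\eqref{goal} follows.
\end{proof}

\section{Conclusion}
We have determined, for every $k$, the smallest average degree of a $k$-critical
multigraph. When all degrees exceed $k/2$, the proof needs only (R1) and the fan lemma.
All of the remaining work goes into the low vertices. For simple graphs,
Theorem~\ref{main} recovers Woodall's bound and no more. It does not settle Vizing's
conjecture, or the conjecture of Cranston and Rabern on fixable trees.

We end with a question about equality. Besides the triangles, it holds for odd cycles
when $k=2$, and for the Petersen graph with a vertex deleted when $k=3$. Cranston and
Rabern~\cite{CR3} showed that every other $3$-critical simple graph has average degree at
least $\frac{46}{17}$. Perhaps there is a similar gap for larger $k$.

\begin{problem}
Is there an $\varepsilon>0$ such that, for each $k\ge3$, every $k$-critical multigraph with
sufficiently many vertices has average degree at least $(\frac23+\varepsilon)(k+1)$?
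\end{problem}

\end{document}
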